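# Steady-state phase transitions of the driven-dissipative Dicke model at large finite atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the exact steady state of $N$ dissipative two-level atoms coupled to a lossy cavity by rotating and counter-rotating terms. Existing rigorous results let $N\to\infty$ at fixed time; here the long-time limit is taken first. We prove that an unstable pole of the cavity response forces at least $cN/\log N$ photons into the steady state, provided no pole is marginal. Under explicit conditions we prove that the superradiant and counter-lasing instabilities are sharp steady-state transitions. Below threshold, the Gaussian theory is exact up to $O(1/N)$. Across the threshold, a single formula gives the photon number, uniformly in $N$ and in the distance from the transition. It includes the prefactor of the critical $\sqrt N$ law.

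## I. Introduction

Atoms in a driven optical cavity display phase transitions that are governed by loss as much as by coherent coupling [1–4]. Shchadilova *et al.* [1] used a fermionic Keldysh formalism to treat the generalized Dicke model with single-atom decay. At leading order in $1/N$ they found two ways in which the normal state becomes unstable. One pole of the cavity Green's function can pass through zero frequency (superradiance), or two poles can cross the real axis together (counter-lasing). Kirton and Keeling obtained related diagrams from mean-field and cumulant equations [4].

A linear stability analysis does not determine the steady state. A stable normal state may coexist with other attractors [4], and the Gaussian fluctuations diverge at threshold. Moreover, the limits $t\to\infty$ and $N\to\infty$ need not commute, and for atoms without their own decay channels mean-field theory can miss the steady state [5].

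Mean-field theory has been proved exact on finite time intervals [6–9], most recently with relative-entropy rates for Lindblad systems [10]. Gaussian fluctuations [11] and the long-time behavior of the mean-field laser equation [12] have been analyzed after taking $N\to\infty$. The importance of the opposite order of limits was pointed out by Mori [8]. At threshold, quartic distributions and $\sqrt N$ scaling are expected from approximate Fokker–Planck and Keldysh treatments [13,14]. To our knowledge, these predictions have not been proved for the steady state of the $N$-atom master equation.

In this paper we give such a proof. We describe the state by the outcomes of an informationally complete measurement, a representation used numerically in Refs. [15] and, for the cavity alone, in Ref. [8]. We then insert test functions into the stationarity condition, as in the classical generator method [16,17]. The new difficulty is that our generator is not that of a Markov process, since its diffusion matrix need not be positive.

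First, in Sec. II, we set up the representation. Next, in Sec. III, we treat the normal and unstable phases, and in Sec. IV the threshold region. In Sec. V we verify the required global stability for both transitions and consider the parameters of the experiment [3].

## II. Generalized Dicke model

### A. The model

We consider

$$H=\omega_c a^\dagger a+\omega_z\sum_n S^z_n+\frac1{\sqrt N}\sum_n\big[g(a^\dagger S_n^-+aS_n^+)+g'(aS_n^-+a^\dagger S_n^+)\big],$$

$$\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]+\sum_n\big(\gamma_\uparrow\mathcal D[S_n^+]+\gamma_\downarrow\mathcal D[S_n^-]+\gamma_\phi\mathcal D[S_n^z]\big),\tag{1}$$

where $\mathcal D[c]=2c\rho c^\dagger-\{c^\dagger c,\rho\}$. This is the model of Ref. [1] with dephasing added. We define

$$\gamma=2(\gamma_\uparrow+\gamma_\downarrow),\quad \Gamma=\frac\gamma2+\gamma_\phi,\quad s=\frac{\gamma_\uparrow-\gamma_\downarrow}{\gamma},\quad \Omega_c^2=\omega_c^2+\kappa^2,\quad\Omega_z^2=\omega_z^2+\Gamma^2,$$

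and assume $\kappa,\gamma>0$. We write $h=1/N$. The letters $c,C$ denote positive constants independent of $N$.

A *steady state* is a density matrix for which the right side of Eq. (1) vanishes entry by entry in the Fock basis. One always exists. With a photon cutoff the problem is finite-dimensional, the photon balance gives $\langle a^\dagger a\rangle\le CN$ uniformly in the cutoff, and a subsequence converges. Our results hold for every steady state.

Put $G_1=\sqrt2(g'+g)$ and $G_2=\sqrt2(g'-g)$. Let $\xi=(x,p,X,Y,Z)$, where $(x+ip)/\sqrt2$ stands for $a/\sqrt N$ and $(X,Y,s+Z)$ for the spin per atom. The Maxwell–Bloch equations $\dot\xi=b(\xi)$ are

$$\begin{aligned}\dot x&=-\kappa x+\omega_cp+G_2Y,& \dot X&=-\Gamma X-\omega_zY+G_2p\,(s+Z),\\ \dot p&=-\kappa p-\omega_cx-G_1X,& \dot Y&=-\Gamma Y+\omega_zX-G_1x\,(s+Z),\\ \dot Z&=-\gamma Z+q,& q&\equiv G_1xY-G_2pX.\end{aligned}\tag{2}$$

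All solutions enter a fixed ball, because $\frac12\frac{d}{dt}[X^2+Y^2+(s+Z)^2]=-\Gamma(X^2+Y^2)-\gamma Z(s+Z)$ and the cavity is damped.

The normal state is $\xi=0$. Its Jacobian $A$ has the eigenvalue $-\gamma$, in the $Z$ direction, and the four roots of

$$P(\mu)=[(\mu+\kappa)^2+\omega_c^2][(\mu+\Gamma)^2+\omega_z^2]+2v(\mu+\kappa)(\mu+\Gamma)+v^2+4s\omega_c\omega_z(g^2+g'^2),\tag{3}$$

with $v=2s(g'^2-g^2)$. The poles of the cavity response lie at frequencies $i\mu$. The condition $P(0)=0$ is the superradiant line of Ref. [1].

### B. Representation by measurement outcomes

We measure the cavity by heterodyne detection and write the outcome as $\sqrt{N/2}\,(x+ip)$. We measure each atom with the four positive operators

$$\Pi_e=\tfrac14+\tfrac13\,e\cdot\mathbf S,\qquad e\in\tfrac{\sqrt3}2\{(1,1,1),(1,-1,-1),(-1,1,-1),(-1,-1,1)\},$$

and set $(X,Y,s+Z)=h\sum_ne_n$. In a steady state, $\xi$ is then an ordinary random vector, with probability $\mathbb P$ and expectation $\mathbb E$. In particular,

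$$\langle a^\dagger a\rangle+1=\tfrac N2\,\mathbb E(x^2+p^2).\tag{4}$$

**Lemma 1.** *For every $f$ that is a polynomial, or is $C^3$ and constant outside a compact set, $\mathbb E\,\mathcal Gf=0$, where*

$$\mathcal Gf=b\cdot\nabla f+h\sum_{ij}B_{ij}(\xi)\,\partial_i\partial_jf+R_f,\qquad |R_f|\le Ch^2(1+|\xi|)\sup_{|\xi'-\xi|\le3h}|\nabla^3f(\xi')|.\tag{5}$$

*The symmetric matrix $B$ is independent of $N$ and is a polynomial of degree at most two, with*

$$B(0)=D_0-\tfrac12(AM+MA^T),\qquad D_0=\mathrm{diag}\big(\tfrac\kappa2,\tfrac\kappa2,\tfrac\Gamma4,\tfrac\Gamma4,\gamma(\tfrac14-s^2)\big).\tag{6}$$

*The only nonzero entries of $M$ are $M_{ii}=\frac12$ and $M_{XY}=M_{YX}=\frac{\sqrt3}2s$. There is also a radius $R_0$ such that the region $|\xi|>R_0$ contributes $O(e^{-cN})$ to each moment of $\xi$. All constants are locally uniform in the couplings.*

The proof is in Appendix A. The matrix $D_0$ is the physical noise, and $M$ is the noise added by the measurement. We will use the positivity of $\mathbb P$, but never that of $B$.

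### C. Confinement

**Lemma 2.** *Suppose that $\xi=0$ is globally asymptotically stable for Eq. (2) at certain couplings. For each $\delta>0$ there is a neighborhood of those couplings in which $\mathbb P(|\xi|>\delta)=O(h^k)$ for every $k$.*

*Proof.* By the converse Lyapunov theorem [18], there is a smooth, proper, positive definite $W$ with $b\cdot\nabla W<0$ for $\xi\ne0$. Choose a compact interval $J_0\subset(0,\infty)$ whose interior contains the values of $W$ on $\delta\le|\xi|\le R_0$. For nearby couplings, $b\cdot\nabla W\le-c$ wherever $W\in J_0$.

Let $J$ be a closed interval in the interior of an interval $J'\subset J_0$. Apply Lemma 1 to $\psi(W)$, where $\psi'\ge0$ equals one on $J$ and is supported inside $J'$. This gives

$$\mathbb P(W\in J)\le Ch\,\mathbb P(W\in J').$$

Iterating over $k$ nested intervals and adding the tail bound proves the claim. ∎

Under this hypothesis a test function need only be defined near the origin. If its $C^3$ norm grows at most as a power of $N$, cutting it off costs $O(h^k)$ for every $k$. We omit such errors.

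## III. Steady state away from threshold

### A. Normal phase

**Theorem 1.** *Suppose that all eigenvalues of $A$ have negative real part and that every solution of Eq. (2) tends to zero. Let $\Sigma$ solve $A\Sigma+\Sigma A^T=-2D_0$. Then*

$$\langle a^\dagger a\rangle=\tfrac12(\Sigma_{xx}+\Sigma_{pp}-1)+O(1/N).$$

*Proof.* Choose a positive quadratic form $Q$ with $b\cdot\nabla Q\le-c|\xi|^2$ near zero. The test functions $Q$ and $Q^2$ give $\mathbb E|\xi|^2=O(h)$ and $\mathbb E|\xi|^4=O(h^2)$.

The operator $A\xi\cdot\nabla$ is invertible on homogeneous polynomials of each positive degree. Linear test functions therefore give $\mathbb E\xi=O(h)$. Cubic ones then show that all third moments are $O(h^2)$. Finally, quadratic ones give

$$A\,\mathbb E[\xi\xi^T]+\mathbb E[\xi\xi^T]A^T=-2hB(0)+O(h^2).$$

By Eq. (6), $N\,\mathbb E[\xi\xi^T]=\Sigma+M+O(h)$. Now use Eq. (4). ∎

### B. Unstable phases

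The next result assumes nothing about the nonlinear dynamics, which may be chaotic. It covers the interiors of all the unstable phases 2–6 of Ref. [1].

**Theorem 2.** *Suppose that $A$ has an eigenvalue with positive real part and none on the imaginary axis. Then, for all large $N$,*

$$\langle a^\dagger a\rangle\ge cN/\log N.$$

*The bound improves to $cN$ if some smooth $W$ satisfies $b\cdot\nabla W\le0$ everywhere, with strict inequality in a punctured neighborhood of zero.*

*Proof.* We show that too few photons would force the fluctuations $u=\xi/\sqrt h$ to remain bounded, and that bounded fluctuations would violate the noise floor of the measurement.

*a. The photon number controls $\xi$.* Equation (2) gives

$$\tfrac12\tfrac d{dt}(X^2+Y^2+Z^2)=-\Gamma(X^2+Y^2)-\gamma Z^2-sq.\tag{7}$$

Use $X^2+Y^2+Z^2$ as a test function, together with $|sq|\le\frac\Gamma2(X^2+Y^2)+C(x^2+p^2)$. This yields

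$$\mathbb E|\xi|^2\le Ch(\langle a^\dagger a\rangle+1).\tag{8}$$

*b. A logarithmic test function.* Split $A$ into stable and unstable blocks. The difference of their Lyapunov forms is a quadratic form $Q$ with $b\cdot\nabla Q\ge c|\xi|^2$ on some ball $|\xi|\le3\delta$. Put

$$F=\operatorname{arsinh}\frac{Q(u)}K,\qquad \vartheta=\big(K^2+Q(u)^2\big)^{-1/2}.$$

On the ball, the drift term of $\mathcal GF$ is at least $c\vartheta|u|^2$. The second-order term and the remainder are bounded by $C\vartheta(1+|u|^2/K)$. For the remainder we use that $\sqrt h|u|$ is bounded and that $Q(u)$ changes by $O(1)$ when $\xi$ moves by $3h$. Hence, for all large $K$,

$$\mathcal GF\ge\vartheta\big(\tfrac c2|u|^2-C\big)\ge\frac{c'|u|^2}{K+|u|^2}-\frac CK,$$

with constants independent of $K$.

Multiply $F$ by a cutoff that falls from one to zero between $|\xi|=\delta$ and $2\delta$. On the ball, $|F|\le C\log N$, while $h|\nabla_\xi F|$, $h^2|\nabla^2_\xi F|$ and $h^3|\nabla^3_\xi F|$ are bounded. Lemma 1 therefore gives

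$$\mathbb E\frac{|u|^2}{K+|u|^2}\le\frac CK+C\,\mathbb P(|\xi|\ge\delta)+C\log N\;\mathbb P\big(\tfrac\delta2\le|\xi|\le3\delta\big).\tag{9}$$

Suppose that $\langle a^\dagger a\rangle=o(N/\log N)$ along a subsequence. By Eq. (8), the last two terms vanish. If $W$ exists, using it as a test function shows that the last probability is $O(h)$ for small $\delta$. In that case $\langle a^\dagger a\rangle=o(N)$ is enough.

In either case, a further subsequence of $u$ converges in distribution. The limit obeys $\mathbb P(|u|^2>K)\le C/K$, so it has a finite first moment.

*c. The limiting equation.* The limit satisfies $\mathbb E[Au\cdot\nabla f+\sum B_{ij}(0)\partial_i\partial_jf]=0$ for smooth compactly supported $f$. The finite first moment extends this to $f=e^{ik\cdot u}$. Define $\Phi(k)=e^{k\cdot Mk/2}\,\mathbb Ee^{ik\cdot u}$. By Eq. (6),

$$(A^Tk)\cdot\nabla\Phi=(k\cdot D_0k)\,\Phi.$$

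Take $k\ne0$ in the unstable subspace of $A^T$, so that $k_Z=0$. Then $k_t=e^{A^Tt}k$ decays exponentially as $t\to-\infty$, and

$$\Phi(k)=\exp\int_{-\infty}^0k_t\cdot D_0k_t\,dt>1.\tag{10}$$

*d. The noise floor.* At finite $N$, $\mathbb Ee^{ik\cdot u}$ is the quantum expectation of a tensor product. The cavity factor is a unitary times $e^{-(k_x^2+k_p^2)/4}$. Each atomic factor is $O=\sum_e\exp[i\sqrt h(k_Xe^x+k_Ye^y)]\,\Pi_e$. Expanding it with Eq. (A1) gives

$$O^\dagger O\le\exp\Big(-h\big[\tfrac12(k_X^2+k_Y^2)+\sqrt3\,k_Xk_YS^z\big]+Ch^{3/2}\Big).$$

The operator $h\sum_nS^z_n$ tends to $s$ in mean square, since its mean-square deviation is at most $\mathbb EZ^2$. The Cauchy–Schwarz inequality now gives $|\mathbb Ee^{ik\cdot u}|^2\le e^{-k\cdot Mk}+o(1)$. Thus $|\Phi(k)|\le1$, which contradicts Eq. (10). ∎

## IV. Steady state near threshold

### A. The critical mode

Consider couplings $(g_c,g_c')$ at which $A$ has either a simple zero eigenvalue ($d=1$) or a simple pair $\pm i\omega\ne0$ ($d=2$), with all other eigenvalues stable. For nearby couplings, let $\lambda$ be the real part of the critical eigenvalue.

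We use the reduction theorem [19]. For any prescribed finite smoothness, there are local coordinates $(y,w)$, depending smoothly on the couplings, with two properties. The equation for $y\in\mathbb R^d$ does not involve $w$. Also $\dot w=[A_s+O(|\xi|)]w$, where $A_s$ is the stable block.

We perform the construction with a cutoff that respects the symmetry $(x,p,X,Y)\to-(x,p,X,Y)$, so the equation for $y$ is odd. After the usual removal of nonresonant cubic terms, $r=|y|^2$ obeys

$$\dot r=2r\,[\lambda-\beta r+O(r^2)].\tag{11}$$

We normalize $y$ so that $(x^2+p^2)/2$ has time average $|y|^2$ on the critical linear motion. The noise on this mode is

$$D=\frac1d\sum_{j=1}^d\nabla y_j\cdot D_0\nabla y_j>0,$$

evaluated at threshold and at $\xi=0$.

We call the threshold *regular* if, at $(g_c,g_c')$, we have $\beta>0$ and every solution of Eq. (2) tends to zero. Regularity persists along the boundary $\lambda=0$. Indeed, the function $W$ of Lemma 2 still drives all solutions into the small region where $r$ and $w$ decay.

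### B. Photon number

**Theorem 3.** *Let $(g_c,g_c')$ be a regular threshold. If $N\to\infty$ and $(g,g')\to(g_c,g_c')$, at any relative rate, then*

$$\langle a^\dagger a\rangle=[1+o(1)]\,\frac{\int_0^\infty n\,p_N(n)\,dn}{\int_0^\infty p_N(n)\,dn},\qquad p_N(n)=n^{d/2-1}\exp\frac{2\lambda n-\beta n^2/N}{4D}.\tag{12}$$

For $d=2$, the weight $p_N$ has the form of Risken's laser distribution [13]. For $d=1$, it has the form of the Curie–Weiss critical law [20]. The proof also identifies $p_N$ as the asymptotic distribution of $N|y|^2$.

*Proof.* By Lemma 2 we may work in an arbitrarily small fixed neighborhood of zero. Within the proof, $\beta$ is taken at the current couplings, which does not affect the limits.

A quadratic Lyapunov form for $A_s$, used as a test function, gives $\mathbb E|w|^2\le Ch$. For a function $\varphi(r)$, Eq. (5) reads

$$\mathcal G\varphi=2r[\lambda-\beta r+O(r^2)]\varphi'+2h[dD+o(1)]\varphi'+4h\,y\cdot[B_y+o(1)]y\;\varphi''+R_\varphi.\tag{13}$$

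Here $o(1)$ vanishes as $\xi\to0$ and the couplings approach threshold. The matrix $B_y$ is the projection of $B(0)$ on $y$ at threshold. Its trace is $dD$: the matrix $A$ acts antisymmetrically on $y$, so the $M$ terms of Eq. (6) have zero trace.

By passing to subsequences, it suffices to treat two regimes. In each we define a scale $r_N$.

*a. $\lambda/\sqrt h$ bounded above.* Let $r_N=h/(|\lambda|+\sqrt h)$. The choice $\varphi=r$ gives

$$\mathbb E[-2\lambda r+\beta r^2]\le Ch.$$

If $\lambda\ge-\sqrt h$, this implies $\mathbb Er^2\le Ch$. If $\lambda<-\sqrt h$, it implies $\mathbb Er\le Ch/|\lambda|$, and $\varphi=r^2$ gives $|\lambda|\,\mathbb Er^2\le Ch\,\mathbb Er+Ch^2$. In both cases $\mathbb Er^2\le Cr_N^2$.

*b. $\lambda/\sqrt h\to+\infty$.* Let $r_N=\lambda/\beta$. We must show, in particular, that no weight stays on the unstable normal state. Take

$$\varphi'(r)=\frac1{r+r_0}-\frac1{r_N+r_0},\qquad r_0=\frac{Kh}\lambda\ll r_N,$$

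with $K$ a large constant. The drift term in Eq. (13) is at least

$$\frac{\beta r(r_N-r)^2}{(r+r_0)(r_N+r_0)}-Cr_N^2.$$

Here the $O(r^2)$ correction is absorbed into the main term for $r\ge2r_N$, and is at most $Cr_N^2$ otherwise.

The remainder is bounded by $Ch^2[(r+r_0)^{-3/2}+r_N^{-1}]$, and $h/\sqrt{r_0}\to0$. Thus the other terms of Eq. (13) add up to at least

$$\frac{hdD}{2(r+r_0)}-\frac{Chr}{(r+r_0)^2}-\frac{Ch}{r_N}.$$

For $r\le r_N/2$, the main drift term is at least $\lambda r/[8(r+r_0)]$. The middle term above is at most $(C/K)\lambda r/(r+r_0)$ in size. For large $K$ we are left with

$$\frac{\lambda r/16+hdD/2}{r+r_0}\ge c\lambda,$$

because $h=\lambda r_0/K$. For $r\ge r_N/2$, the main drift term is at least $\lambda(r/r_N-1)^2/4$, and the middle term is $O(h/r_N)$. Consequently,

$$\mathcal G\varphi\ge c\lambda(r/r_N-1)^2-C(r_N^2+h/r_N)$$

throughout the neighborhood. Taking expectations gives

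$$\mathbb E(r/r_N-1)^2\le C(\lambda+h/\lambda^2)\to0.\tag{14}$$

*c. The limiting distribution.* In both regimes $r_N\to0$, $h/r_N\to0$, and $\eta=y/\sqrt{r_N}$ has bounded fourth moment. Pass to a subsequence on which $\eta$ converges in distribution.

For $d=2$ and smooth compactly supported $f(\eta)$, $\mathcal Gf$ tends uniformly to $\omega$ times the angular derivative of $f$. The limit law is therefore rotation invariant. In regime (b), Eq. (14) shows that it has $|\eta|=1$.

In regime (a), we may assume $\lambda r_N/h\to\tilde\lambda$ and $\beta r_N^2/h\to\tilde\beta$. Either $\tilde\beta>0$ or $\tilde\lambda=-1$. Apply Eq. (13) to a function of $z=|\eta|^2$ and multiply by $r_N/h$. The remainder becomes $O(h/\sqrt{r_N})$, and the limit law satisfies

$$\mathbb E\big[4Dz\,\varphi''+\big(2dD+2z(\tilde\lambda-\tilde\beta z)\big)\varphi'\big]=0$$

whenever $\varphi'$ is smooth with compact support in $[0,\infty)$.

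On $z>0$ this is a first-order equation for the distribution. Its solutions are multiples of $z^{d/2-1}\exp[(2\tilde\lambda z-\tilde\beta z^2)/4D]$. Choosing $\varphi'(0)\ne0$ excludes an atom at zero.

In both regimes, the normalized weight $p_N$ has the same limit, and the same limiting mean, under $n=Nr_Nz$. This follows from dominated convergence in (a) and from Laplace's method in (b).

*d. Return to the photon number.* We have $(x,p)=Ly+O(|w|+|y|^2)$, where $L$ is linear and the angular average of $|Ly|^2/2$ is $[1+o(1)]r$. The corrections contribute $O(\sqrt{hr_N}+r_N^{3/2})=o(r_N)$ to $\mathbb E(x^2+p^2)$. Rotation invariance and the fourth-moment bound then give

$$\tfrac12\mathbb E(x^2+p^2)=r_N[\mathbb Ez+o(1)].$$

Since $Nr_N\to\infty$, Eq. (4) proves Eq. (12). ∎

## V. Superradiant and counter-lasing transitions

### A. Global stability

We now verify the hypotheses of Theorems 1 and 3. As in the experiment [3], the couplings are increased at fixed ratio:

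$$(g^2,g'^2)=(1+\varepsilon)(g_c^2,g_c'^2).$$

We take $s<0$. A spin flip, which exchanges $g$ and $g'$ and reverses $\omega_z$, covers $s>0$ and hence the ordinary laser.

**Theorem 4.** *In each of the following cases, $\varepsilon=0$ is a regular threshold, and the hypotheses of Theorem 1 hold for all $-1<\varepsilon<0$.*

*(i) Balanced coupling: $g=g'$, $\omega_c\omega_z>0$ and $\Gamma\le2\kappa$, with*

$$g_c^2=\frac{\Omega_c^2\Omega_z^2}{8|s|\omega_c\omega_z}.$$

*(ii) Counter-lasing: $g=0$ and $\kappa\omega_z\ne\Gamma\omega_c$, with*

$$g_c'^2=\frac{\kappa\Gamma(1+\theta^2)}{2|s|},\qquad\theta=\frac{\omega_c+\omega_z}{\kappa+\Gamma}.$$

*(iii) Unbalanced superradiance: $\nu=(g'^2-g^2)/(g'^2+g^2)\ne0$. Define*

$$m_\parallel=\frac{\omega_c\omega_z+\nu\kappa\Gamma}{\Omega_z},\qquad m_\perp=\frac{\nu\kappa\omega_z-\omega_c\Gamma}{\Omega_z},\qquad m_0=\sqrt{m_\parallel^2-\nu^2\Omega_c^2},$$

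$$\Lambda=\frac{\Omega_c^2}{\Omega_z(m_\parallel+m_0)},\qquad L_1=\Lambda\Big(\omega_z+\frac{\Gamma m_\perp}{m_0}\Big),\qquad L_2=\Lambda\Big(\Gamma-\frac{\omega_zm_\perp}{m_0}\Big).$$

*The threshold is $2|s|(g_c^2+g_c'^2)=\Lambda\Omega_z^2$. We require $m_\parallel>|\nu|\Omega_c$ and*

$$\kappa^2-\omega_c^2-\nu\kappa L_2+\Big(1+\frac{2\kappa}\Gamma\Big)\omega_cL_1-\frac{\nu^2}2\Big(1+\frac\kappa\Gamma\Big)^2L_1^2\ge0,\tag{15}$$

$$\nu\Lambda\Omega_z^2(\kappa+\Gamma)<\min\{\kappa\Omega_z^2+\Gamma\Omega_c^2,\ \kappa\Omega_c^2+\Gamma\Omega_z^2\}.\tag{16}$$

Since regularity persists along the boundary, Theorem 3 also applies to the counter-lasing line for all sufficiently small $g/g'$.

*Proof.* We bound time averages by sums of squares, a method familiar from the Lorenz system [21]. An overline denotes the average along a solution, over a sequence of growing time intervals on which all polynomial averages converge. We write $\simeq$ for equality up to a total time derivative. Let $S^2=X^2+Y^2$.

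*a. The basic inequality.* Differentiating $G_1xX+G_2pY+\frac12\omega_c(x^2+p^2)$ gives

$$(\kappa+\Gamma)(x\dot p-p\dot x)+\Gamma\omega_c(x^2+p^2)-\omega_zq\simeq0.\tag{17}$$

Appendix B shows that, at threshold, $\overline{\Gamma S^2+sq}\ge0$. The derivation uses only Eq. (17) and those equations of motion that do not contain $s+Z$. The threshold depends on $s$ only through $sg^2$ and $sg'^2$. For general $\varepsilon$ the inequality therefore holds with $s$ replaced by $s/(1+\varepsilon)$.

Averaging Eq. (7) now gives, for $\varepsilon\le0$,

$$0=\overline{\Gamma S^2+\gamma Z^2+sq}\ \ge\ |\varepsilon|\Gamma\,\overline{S^2}+\gamma\,\overline{Z^2}.\tag{18}$$

Hence $\overline{Z^2}=0$ and $\bar q=\gamma\bar Z=0$. The equality in Eq. (18) gives $\overline{S^2}=0$, and the cavity equations give $\overline{x^2+p^2}=0$. Every solution thus comes arbitrarily close to zero. It converges to zero once local asymptotic stability is known.

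*b. Local stability below threshold.* An eigenvalue on the imaginary axis would give a nonzero constant or periodic solution of the linearized equations, with $Z=0$. This solution obeys Eqs. (17) and (18), so for $\varepsilon<0$ it must vanish. Since $A$ is stable at zero coupling, it is stable for all $\varepsilon<0$.

*c. The spectrum at threshold.* In cases (i) and (iii), put $U=2|s|(g^2+g'^2)$, so that $v=-\nu U$. Then

$$P(0)=\Omega_c^2\Omega_z^2-2U\Omega_zm_\parallel+\nu^2U^2.$$

Its smallest positive root is $U=\Lambda\Omega_z^2$, and this root is simple. There $P=\mu(\mu^3+a_1\mu^2+a_2\mu+a_3)$, with $a_1=2(\kappa+\Gamma)$ and

$$a_3=2[\kappa\Omega_z^2+\Gamma\Omega_c^2+v(\kappa+\Gamma)],\qquad a_1a_2-a_3=2[\kappa\Omega_c^2+\Gamma\Omega_z^2+(4\kappa\Gamma+v)(\kappa+\Gamma)].$$

Both are positive by Eq. (16), which is automatic for $\nu=0$. The Routh–Hurwitz criterion gives $d=1$. Also $\lambda'\equiv d\lambda/d\varepsilon>0$, since $P(0)$ decreases through zero.

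In case (ii), the eigenvalues are the roots of

$$(\mu+\kappa+i\omega_c)(\mu+\Gamma-i\omega_z)=(1+\varepsilon)\kappa\Gamma(1+\theta^2)$$

and their conjugates. At $\varepsilon=0$ one root is $i\omega$, with $\omega=(\kappa\omega_z-\Gamma\omega_c)/(\kappa+\Gamma)\neq0$. The other has real part $-(\kappa+\Gamma)$. Thus $d=2$, and

$$\lambda'=\frac{\kappa\Gamma(1+\theta^2)(\kappa+\Gamma)}{|\mathcal N|^2}>0,\qquad\mathcal N=\kappa(1+i\theta)+\Gamma(1-i\theta).$$

*d. The sign of $\beta$.* In all three cases $S^2$ is constant on the critical linear motion, say $S^2=S_*^2r$. The linearized equations then give $q=-\Gamma S_*^2r/s$. On the center manifold $Z=q/\gamma+O(r^2)$.

The variable $Z$ enters the other equations only through $s+Z$. By Eq. (3), this shift changes the eigenvalues as $\varepsilon=Z/s$ would. Therefore

$$\beta=\frac{\lambda'\,\Gamma S_*^2}{\gamma s^2}>0.\tag{19}$$

This gives local asymptotic stability at threshold and completes the proof. ∎

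### B. Explicit photon numbers

Define $n_0=D/\lambda'$ and $n_1=\lambda'/\beta$. The weight in Eq. (12) may be replaced by

$$n^{d/2-1}\exp\frac{2\varepsilon n-n^2/(Nn_1)}{4n_0}.$$

As $N\to\infty$ and $\varepsilon\to0$, we obtain

$$\langle a^\dagger a\rangle\sim\begin{cases}d\,n_0/|\varepsilon|,&\varepsilon\sqrt N\to-\infty,\\ c_d\sqrt{Nn_0n_1},&\varepsilon\sqrt N\to0,\\ Nn_1\varepsilon,&\varepsilon\sqrt N\to+\infty.\end{cases}\tag{20}$$

Here $c_2=2/\sqrt\pi$ and $c_1=2\,\Gamma_{\rm E}(\frac34)/\Gamma_{\rm E}(\frac14)$, with $\Gamma_{\rm E}$ the Euler gamma function. The relative rate in Theorem 3 is arbitrary, so the photon number is extensive at every sufficiently small fixed $\varepsilon>0$.

*Balanced coupling.* Let $\tau=\kappa/\Omega_c^2+\Gamma/\Omega_z^2$. The normalized null vector of $A$ is

$$(x_*,p_*,X_*,Y_*)=\sqrt2\Big(\frac{\omega_c}{\Omega_c},\ \frac\kappa{\Omega_c},\ -\frac{\Omega_c}{G_1},\ \frac{\Gamma\Omega_c}{\omega_zG_1}\Big).$$

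To linear order, $y=[p_*x+x_*p+(Y_*X+X_*Y)/s]/(4\omega_c\tau)$. Also $\lambda'=1/(2\tau)$ and $S_*^2=2|s|\omega_c/\omega_z$. Hence

$$n_0=\frac1{8\omega_c^2\tau}\Big(\kappa+\frac{\Gamma\omega_c}{2|s|\omega_z}\Big),\qquad n_1=\frac{\gamma|s|\omega_z}{2\Gamma\omega_c}.$$

For pure decay, $n_1=\omega_z/2\omega_c$. This agrees with the mean-field solution in Ref. [11].

*Counter-lasing.* With $\alpha=(x+ip)/\sqrt2$, the critical mode is $y=[\Gamma(1-i\theta)\alpha-ig_c'(X+iY)]/\mathcal N$, and $S_*^2=2|s|\kappa/\Gamma$. Hence

$$n_0=\frac{\Gamma}{4(\kappa+\Gamma)}\Big(1+\frac1{2|s|}\Big),\qquad n_1=\frac{\gamma|s|}{2\kappa}.$$

At this threshold the photon number is independent of both detunings:

$$\langle a^\dagger a\rangle\sim\sqrt{\frac{N\gamma\Gamma(1+2|s|)}{4\pi\kappa(\kappa+\Gamma)}}.\tag{21}$$

### C. Experimental parameters

Reference [1] describes the experiment [3] by this model, with $(\kappa,\omega_c,\omega_z,\Gamma)=(107,100,77.2,30)$ kHz. Cases (i) and (ii) apply directly. Case (iii) covers all other ratios in $1/2\le g/g'\le3/2$, that is, $-5/13\le\nu\le3/5$.

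To check this, note that $m_\parallel$ and $m_\perp$ are linear in $\nu$, while $m_0^2$ is concave. Their endpoint values, in kHz, give

$$78<m_\parallel<117,\qquad-75<m_\perp<24,\qquad54<m_0\le m_\parallel.$$

It follows that $1.1<\Lambda<1.97$, $39<L_1<179$ and $|L_2|<271$.

The last two terms of Eq. (15) add up to at least $L_1(813-3.76L_1)>2.5\times10^4$. Meanwhile $|\nu\kappa L_2|<1.8\times10^4$ and $\kappa>\omega_c$, so Eq. (15) holds. In Eq. (16), the left side is below $1.2\times10^6$ and the right side exceeds $1.3\times10^6$.

On this whole interval, the superradiant line of Ref. [1] is therefore the exact steady-state transition of the model.

## VI. Conclusions and outlook

We have related the poles of the large-$N$ Green's function to the exact steady state of the generalized Dicke model. An unstable pole, with none marginal, always implies at least $cN/\log N$ photons. In the cases of Theorem 4, the photon number is bounded below threshold, is of order $\sqrt N$ at threshold, and is extensive just above it. Equation (12) gives the full crossover.

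Some questions remain open. The conditions of Theorem 4 are sufficient but do not cover the entire stability boundary, and we have not quantified the admissible range of $g/g'$ on the counter-lasing line. We do not know whether the logarithm in Theorem 2 is ever needed. Where a stable normal state coexists with other attractors, selecting the steady state requires a large-deviation analysis. Finally, informationally complete measurements exist for any number of levels, which suggests applying the same method to multi-level atoms without adiabatic elimination.

## Appendix A: Derivation of the generator

Here we prove Lemma 1.

*a. Functions and operators.* To a function $f$ of the outcomes, associate the operator $\hat f$ obtained by integrating $f$ against the measurement operators. Then $\mathbb Ef=\operatorname{Tr}\rho\hat f$. For one atom,

$$\sum_e\Pi_e=1,\qquad\sum_ee\,\Pi_e=\mathbf S,\qquad(e^x)^2=\tfrac34,\qquad e^xe^y=\tfrac{\sqrt3}2e^z,\tag{A1}$$

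and cyclically, where superscripts denote components. Every function of the four outcomes is affine in $e$. The correspondence between such functions and $2\times2$ operators is bijective.

Let $\tilde x=(a+a^\dagger)/\sqrt{2N}$ and $\tilde p=(a-a^\dagger)/(i\sqrt{2N})$. The coherent-state identities give

$$i[\tilde x,\cdot]\leftrightarrow-h\partial_p,\quad i[\tilde p,\cdot]\leftrightarrow h\partial_x,\quad\tfrac12\{\tilde x,\cdot\}\leftrightarrow x-\tfrac h2\partial_x,\quad\tfrac12\{\tilde p,\cdot\}\leftrightarrow p-\tfrac h2\partial_p.$$

The coupling is $\sum_n(G_1\tilde xS_n^x+G_2\tilde pS_n^y)$. The adjoint of Eq. (1) therefore maps $\hat f$ to $\widehat{\mathcal Gf}$, where

$$\begin{aligned}\mathcal G={}&(-\kappa x+\omega_cp)\partial_x-(\kappa p+\omega_cx)\partial_p+\kappa h(\partial_x^2+\partial_p^2)+\sum_n\mathcal K_n\\&+G_1\sum_n\big[(x-\tfrac h2\partial_x)\mathcal C_n^x-h\partial_p\mathcal J_n^x\big]+G_2\sum_n\big[(p-\tfrac h2\partial_p)\mathcal C_n^y+h\partial_x\mathcal J_n^y\big].\end{aligned}\tag{A2}$$

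The real $4\times4$ matrices $\mathcal K$, $\mathcal C^j$ and $\mathcal J^j$ represent the uncoupled atomic generator, $i[S^j,\cdot]$ and $\frac12\{S^j,\cdot\}$.

For compactly supported $f$, the Fock matrix elements of $\hat f$ decay faster than any power. The entrywise stationarity condition can thus be summed against $\hat f$, giving $\mathbb E\,\mathcal Gf=0$.

*b. Expansion.* The matrices $\mathcal K$, $\mathcal C^j$ and $\mathcal J^j-e^j$ annihilate constants. Each acts as a combination, with bounded signed coefficients, of the differences produced by changing one outcome. Such a change moves $\xi$ by at most $3h$.

Taylor's formula and the sum over $N$ atoms give Eq. (5). The coefficients depend only on $\xi$, because every function of $e_n$ is affine. The first-order coefficient is $b$, as one sees from the Heisenberg equations for linear $f$.

*c. Tails.* For a function of $I=x^2+p^2$, Eq. (A2) reduces to

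$$\mathcal G\varphi=[-2\kappa I+2G_2xY-2G_1pX+4\kappa h]\varphi'+4\kappa hI\varphi''.$$

Take $\varphi'$ to be $e^{I/8h}$ times a nonincreasing cutoff. Since $|X|,|Y|<1$, we get $\mathcal G\varphi\le\kappa(I_0-I)\varphi'$ for a constant $I_0$. Removing the cutoff gives

$$\mathbb E\big[e^{I/8h}\,\mathbf 1_{I>I_0+1}\big]\le Ce^{I_0/8h}.$$

This proves the tail bound and extends the stationarity identity to polynomials.

*d. The value of $B(0)$.* By Eq. (A1) and the coherent-state identities,

$$\widehat{\xi_i\xi_j}=\tfrac12\{\hat\xi_i,\hat\xi_j\}+h\hat M_{ij}.$$

Here $\hat M_{ii}=\frac12$ and $\hat M_{XY}=\frac{\sqrt3}2h\sum_nS^z_n$, cyclically in the spin indices. The other entries vanish.

Consider the steady state of the uncoupled system. In it, $\langle\hat M\rangle=M$, and the symmetrized covariance of $\hat\xi$ is $hC_0$, with $C_0=\mathrm{diag}(\frac12,\frac12,\frac14,\frac14,\frac14-s^2)$. By Eq. (5), the expectation of $\mathcal G(\xi\xi^T)$ in this product state is

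$$h[A(C_0+M)+(C_0+M)A^T+2B(0)]+O(h^2).$$

On the operator side only the coupling contributes. It gives $h[(A-A_0)C_0+C_0(A-A_0)^T]$, where $A_0$ is the uncoupled Jacobian. Equating the two and using $A_0C_0+C_0A_0^T=-2D_0$ proves Eq. (6). ∎

## Appendix B: Sums of squares

We show that $\mathcal F=S^2+sq/\Gamma$ has nonnegative time average at each threshold of Theorem 4.

*Case (i).* Here $G_2=0$, and Eq. (2) gives

$$\omega_cG_1X=-(\ddot x+2\kappa\dot x+\Omega_c^2x),\qquad\omega_zY=-(\dot X+\Gamma X).$$

Substitute these relations, use $sG_1^2\omega_c\omega_z=-\Omega_c^2\Omega_z^2$, and integrate by parts. The result is

$$(G_1\omega_c\omega_z)^2\mathcal F\simeq(\dddot x+\Omega_c^2\dot x)^2+(\Omega_z^2+4\kappa^2)\ddot x^2+\Omega_z^2\Big[4\kappa^2+\Big(\frac{2\kappa}\Gamma-1\Big)\Omega_c^2\Big]\dot x^2.$$

This is nonnegative for $\Gamma\le2\kappa$.

*Case (ii).* Here $\dot\alpha+(\kappa+i\omega_c)\alpha=-ig'(X+iY)$, so

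$$g'^2S^2\simeq\kappa^2|\alpha|^2+|\dot\alpha+i\omega_c\alpha|^2,\qquad q\simeq2\kappa|\alpha|^2.$$

Equation (17) becomes $\operatorname{Im}[\alpha^*(\dot\alpha+i\omega_c\alpha)]\simeq\kappa\theta|\alpha|^2$. With $\omega=\kappa\theta-\omega_c$ and the threshold value of $g'$, we find

$$g'^2\mathcal F\simeq|\dot\alpha-i\omega\alpha|^2.$$

*Case (iii).* Put $\zeta=G_2/G_1$, so that $\zeta+\zeta^{-1}=2/\nu$. Let $u_1=G_1x$ and $u_2=G_2p$. The cavity equations become

$$G_1G_2Y=\dot u_1+\kappa u_1-\omega_cu_2/\zeta,\qquad-G_1G_2X=\dot u_2+\kappa u_2+\zeta\omega_cu_1.$$

At threshold, $sG_1G_2=-\nu(\omega_zL_1+\Gamma L_2)$. Subtract $\nu L_1G_1G_2/\Gamma$ times the left side of Eq. (17) from $(G_1G_2)^2\mathcal F$. This gives

$$(G_1G_2)^2\mathcal F\simeq\dot u_1^2+\dot u_2^2+\chi(u_1\dot u_2-u_2\dot u_1)+\sum_{ij}T_{ij}u_iu_j,$$

where

$$\chi=\frac{2\omega_c}\nu-\nu\Big(1+\frac\kappa\Gamma\Big)L_1,\qquad T_{12}=T_{21}=(\zeta-\zeta^{-1})\,\omega_c\Big(\kappa-\frac{\nu L_2}2\Big),$$

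$$T_{11}=\kappa^2-\nu\kappa L_2+\zeta^2\omega_c^2-\nu\zeta\omega_cL_1,$$

and $T_{22}$ follows from $T_{11}$ by $\zeta\to\zeta^{-1}$. Expanding the determinant gives

$$\det T=(\Omega_c^2-\omega_cL_1-\nu\kappa L_2)^2-(1-\nu^2)\omega_c^2(L_1^2+L_2^2).$$

Since $(1-\nu^2)\omega_c^2=m_0^2+m_\perp^2$, both terms equal $[\Lambda\Omega_z(m_0^2+m_\perp^2)/m_0]^2$. Hence $\det T=0$. Also, $\operatorname{tr}T-\chi^2$ equals twice the left side of Eq. (15).

Rotate $(u_1,u_2)$ so that $T=\mathrm{diag}(\operatorname{tr}T,0)$. The derivative terms are invariant under this rotation, and $u_1\dot u_2-u_2\dot u_1\simeq2u_1\dot u_2$. Therefore

$$(G_1G_2)^2\mathcal F\simeq\dot u_1^2+(\dot u_2+\chi u_1)^2+(\operatorname{tr}T-\chi^2)u_1^2\ge0.\qquad∎$$
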